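\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks[1]

\renewcommand{\b}[1]{\bar{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Kl}{\widetilde{K}}
\newcommand{\Kv}{\widehat{K}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title[Refined Cauchy identities for Koornwinder polynomials]
{Refined Cauchy identities for Koornwinder polynomials and the U-turn determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cauchy identities, Koornwinder polynomials, Hall--Littlewood polynomials, six-vertex model}

\begin{document}

\begin{abstract}
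We extend the reflecting Cauchy identity of Wheeler and Zinn-Justin to lifted Koornwinder polynomials, with a refining parameter $u$, four boundary parameters and arbitrary $q$. The right hand side is still a product times a single determinant. At $q=0$ we compute the functions which are paired with the Koornwinder polynomials in closed form. This settles the $u$-refinement conjectured by Betea, Wheeler and Zinn-Justin: it is true if and only if at least two of the four boundary parameters vanish. In the remaining cases we prove a corrected identity with the same right hand side.
\end{abstract}

\maketitle

\section{Introduction}

If the summand of the Hall--Littlewood Cauchy identity is given a weight which records the parts of size zero, the sum becomes the domain wall partition function of the six-vertex model \cite{war,bw}. Betea and Wheeler \cite{bw} conjectured an analogue in which one of the two polynomials has type $BC_n$, and Wheeler and Zinn-Justin \cite{wz} proved it using a lattice model of deformed bosons. Their {\it reflecting Cauchy identity} is
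\begin{multline}
\label{wz}
\sum_{\lambda}
(t;t)_{m_0(\lambda)}\, b_{\lambda}(t)\,
P_{\lambda}(x;t)\, K_{\lambda}(y;0,t;0,0,0,0)
=
Z_n(x;y)
\\
:=
\frac{\prod_{i,j=1}^{n}(1-t x_i y_j^{\pm1})}
{\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-t x_i x_j)(1-\b{y}_i\b{y}_j)}
\det_{1\leq i,j\leq n}
\left[\frac{1-t}{(1-x_i y_j^{\pm1})(1-t x_i y_j^{\pm1})}\right].
\end{multline}
Here $x$ and $y$ are $n$-tuples, $\b{y}=1/y$, and $(1-xy^{\pm1})$ stands for $(1-xy)(1-x\b{y})$. The sum runs over partitions with $\ell(\lambda)\leq n$ non-zero parts, $m_0(\lambda)=n-\ell(\lambda)$, and $b_\lambda(t)=\prod_{i\geq1}(t;t)_{m_i(\lambda)}$. We write $P_\lambda$ for Hall--Littlewood polynomials and $K_\lambda(y;q,t;t_0,t_1,t_2,t_3)$ for Koornwinder polynomials. The function $Z_n$ is Tsuchiya's partition function of the six-vertex model with a U-turn boundary \cite{tsu}.

In type $A$ the identity admits a refining parameter $u$ and a Macdonald parameter $q$ \cite{kn,war,bwz}. Neither is present in \eqref{wz}. Betea, Wheeler and Zinn-Justin \cite[Section 6.4]{bwz} conjectured that $u$ can be introduced, together with four boundary parameters $\bt=(t_0,t_1,t_2,t_3)$, by passing to the lifted Koornwinder polynomials $\Kl_\lambda$ of Rains \cite{rai}. Put
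\begin{align*}
\mathcal{M}_u(x,y)
=
\frac{1}{(1-xy^{\pm1})}-\frac{u}{(1-txy^{\pm1})}
=
\frac{1-u+(u-t)x(y+\b{y})+(t^2-u)x^2}{(1-xy^{\pm1})(1-txy^{\pm1})}.
\end{align*}
We write the conjecture in the following form, to which all our statements about it refer:
\begin{multline}
\label{conj}
\sum_{\lambda}
(u;t)_{m_0(\lambda)}\, b_{\lambda}(t)\,
P_{\lambda}(x;t)\,
\Kl_{\lambda}(y^{\pm1};0,t,ut^{n-1};\bt)
\overset{?}{=}
\\
\prod_{i=1}^{n}\frac{\prod_{r=0}^{3}(1-t_r x_i)}{1-t x_i^2}\,
\frac{\prod_{i,j=1}^{n}(1-t x_i y_j^{\pm1})}
{\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-t x_i x_j)(1-\b{y}_i\b{y}_j)}
\det_{1\leq i,j\leq n}\big[\mathcal{M}_u(x_i,y_j)\big].
\end{multline}
The case $u=t$, $\bt=0$ is \eqref{wz}. The general case was left open in \cite{wz}, where the lattice method did not reach the lifted polynomials. The other conjecture of \cite{bwz}, a refined Littlewood identity, was proved by Rains \cite{rai3}. Later work has extended the type $A$ identities to inhomogeneous and spin Hall--Littlewood functions \cite{cue,pet,gav,fg}, but we know of no resolution of \eqref{conj} and of no $q$-analogue of \eqref{wz} of this form. The present paper gives both, in four steps.

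{\bf 1.} Expand the Macdonald Cauchy kernel in lifted Koornwinder polynomials. The coefficients are virtual Koornwinder polynomials.

{\bf 2.} Act on the kernel with the lowering operator for Koornwinder polynomials. Each term acquires the refining weight, and the kernel becomes a determinant.

{\bf 3.} At $q=0$, compute the Koornwinder expansion of $Z_N$ by taking residues. This reduces to the Koornwinder average of $Z_m$, $m\leq N$, which is an Askey--Wilson integral in one variable.

{\bf 4.} Set $N-n$ of the $x$ variables to zero and continue rationally in $t^N$.

Step {\bf 2} follows the idea of Kirillov--Noumi and Warnaar \cite{kn,war}, with Macdonald's operator replaced by an operator of Rains \cite{rai2}. Step {\bf 3} builds on the $q=0$ theory of Venkateswaran \cite{ven}. Step {\bf 4} is modelled on the passage to partial domain wall partition functions \cite{fw}. We do not use \eqref{wz}, so we also obtain a new proof of it.

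Section \ref{sec:koorn} collects the facts that we quote. In Section \ref{sec:q} we prove our main result, the refined Cauchy identity
\begin{multline}
\label{main}
\sum_{\lambda}
\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})\,
b_{\lambda}(q,t)\,
\Psi_{\lambda}(x)\,
\Kl_{\lambda}(y^{\pm1};q,t,ut^{n-1};\bt)
=
\\
\prod_{i=1}^{n}\frac{\prod_{r=0}^{3}(t_r x_i;q)_\infty}{(t x_i^2;q)_\infty}
\prod_{i<j}\frac{(q x_i x_j;q)_\infty}{(t x_i x_j;q)_\infty}
\prod_{i,j=1}^{n}\frac{(t x_i y_j^{\pm1};q)_\infty}{(q x_i y_j^{\pm1};q)_\infty}\,
\frac{\det_{1\leq i,j\leq n}\big[\mathcal{M}_u(x_i,y_j)\big]}
{\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-\b{y}_i\b{y}_j)},
\end{multline}
in which all the parameters $q,t,u,t_0,\dots,t_3$ are free. The function $\Psi_\lambda$ is a virtual Koornwinder polynomial times an explicit product, and its lowest term is the Macdonald polynomial $P_\lambda(x;q,t)$. We prove the identity with $y^{\pm1}$ replaced by an arbitrary alphabet.

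At $q=0$ the right hand side of \eqref{main} is exactly that of \eqref{conj}. In Section \ref{sec:HL} we show that $\Psi_\lambda$ then becomes the polynomial
\begin{align}
\label{psi0}
\Psi^{0}_{\lambda}(x)
=
\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=\ell(\lambda)}}
P_{\lambda}(x_I;t)\,
\phi\big(x_{I^c};ut^{m_0(\lambda)-2};\bt\big)
\prod_{i\in I,\, j\notin I}\frac{x_i-tx_j}{x_i-x_j},
\end{align}
where $x_I=(x_i)_{i\in I}$ and $\phi$ is the symmetric polynomial of Definition \ref{def:phi}. If $\phi$ is replaced by $1$, this is a standard formula for $P_\lambda(x;t)$. Thus the conjecture needs correcting only in the weight given to the parts of size zero.

In Section \ref{sec:conj} we deduce that \eqref{conj} holds if and only if at least two of $t_0,\dots,t_3$ vanish, and we refine the doubly reflecting Cauchy identity of \cite{wz}. Appendix \ref{app:aw} proves the properties of $\phi$.

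\section{Koornwinder polynomials}
\label{sec:koorn}

\subsection{Notation}

We follow \cite{mac} for partitions and Macdonald polynomials, and write $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$. An exponent $\pm$ inside a bracket denotes a product over both signs, and $y^{\pm1}$ as the argument of a symmetric function denotes the alphabet $y_1,\b{y}_1,y_2,\b{y}_2,\dots$. We set
\begin{align*}
a(z)=\prod_{r=0}^{3}(1-t_r z)=1-e_1z+e_2z^2-e_3z^3+e_4z^4,
\end{align*}
so that $e_k$ always means $e_k(t_0,t_1,t_2,t_3)$. For an alphabet $Y$, the Cauchy kernel is
\begin{align*}
\Pi(x;Y)
=
\prod_{i=1}^{n}\prod_{y\in Y}\frac{(tx_iy;q)_\infty}{(x_iy;q)_\infty}
=
\exp\sum_{k\geq1}\frac{1-t^k}{1-q^k}\,\frac{p_k(x)p_k(Y)}{k}
=
\sum_\lambda b_\lambda(q,t)P_\lambda(x;q,t)P_\lambda(Y;q,t).
\end{align*}
Our identities are between formal power series in $x$. Their coefficients are symmetric functions in $Y$, over the field of rational functions in $q^{1/2},t^{1/2},u,\bt$. We use one elementary fact several times:
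\begin{itemize}
\item[$(*)$] Let $f_\lambda=P_\lambda(Y;q,t)+(\text{terms of lower degree})$, with $q$ generic or zero. Then the Laurent polynomials $f_\lambda(y_1^{\pm1},\dots,y_N^{\pm1})$, $\ell(\lambda)\leq N$, are linearly independent.
\end{itemize}
Indeed, their components of top degree are the $P_\lambda(y_1,\dots,y_N;q,t)$. In particular the substitution $Y=(y_1^{\pm1},\dots,y_N^{\pm1})$ is injective on symmetric functions of degree at most $N$.

\subsection{Orthogonality and the lowering operator}

Let $W_N$ be the group of signed permutations of $y_1,\dots,y_N$, and let $M_\lambda$ be the sum of the monomials in the $W_N$-orbit of $y^\lambda$. We write $\mu\leq\lambda$ if $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$ for all $k$. For $0\leq q<1$, $0<t<1$ and $-1<t_r<1$, put
\begin{align*}
\Delta_N(y)
=
\prod_{i=1}^{N}\frac{(y_i^{\pm2};q)_\infty}{\prod_r(t_ry_i^{\pm1};q)_\infty}
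\prod_{i<j}\frac{(y_i^{\pm1}y_j^{\pm1};q)_\infty}{(ty_i^{\pm1}y_j^{\pm1};q)_\infty},
\qquad
\langle f,g\rangle=\int f(y)g(\b{y})\Delta_N(y).
\end{align*}
Integrals are taken against the Haar probability measure on the unit torus. The Koornwinder polynomial $K_\lambda(y;q,t;\bt)$ is the unique element of $M_\lambda+\mathrm{span}\{M_\mu:\mu<\lambda\}$ orthogonal to all $M_\mu$ with $\mu<\lambda$. Its coefficients are rational in the parameters, and the $K_\lambda$ are pairwise orthogonal \cite{koo}. The Gram matrices are positive definite and analytic at $q=0$. Hence $K_\lambda$ is regular at $q=0$, and orthogonality persists there.

We need the lowering formula of \cite[Section 2]{rai2}. For a partition $\mu$ with $n$ non-zero parts,
\begin{multline}
\label{lower}
\sum_{\sigma\in\{\pm1\}^n}
\prod_{i=1}^{n}\frac{X_i^{\sigma_i}}{1-X_i^{2\sigma_i}}
\prod_{i<j}\frac{1-tX_i^{\sigma_i}X_j^{\sigma_j}}{1-X_i^{\sigma_i}X_j^{\sigma_j}}\,
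K_\mu(q^{\sigma_1/2}X_1,\dots,q^{\sigma_n/2}X_n;q,t;\bs)
\\
=
q^{-|\mu|/2}\prod_{i=1}^{n}(1-q^{\mu_i}t^{n-i})\,
K_{\mu-1^n}(X;q,t;q^{1/2}\bs).
\end{multline}
Operations on quadruples such as $\bs$ or $\bt$ are performed entry by entry.

\subsection{Lifted and virtual polynomials}

The following results are from \cite[Section 7]{rai}; see also \cite[Section 2.6]{rw}. The {\it lifted} polynomials $\Kl_\lambda(Y;q,t,T;\bt)$ are symmetric functions with top term $P_\lambda(Y;q,t)$. The {\it virtual} polynomials $\Kv_\lambda(X;q,t,Q;\bs)$ are symmetric power series with lowest term $P_\lambda(X;q,t)$. Both have coefficients which are rational in the parameters, and they satisfy
\begin{align}
\label{lift}
\Kl_\lambda(y_1^{\pm1},\dots,y_N^{\pm1};q,t,t^N;\bt)
&=K_\lambda(y_1,\dots,y_N;q,t;\bt),
&&\ell(\lambda)\leq N,
\\
\label{virt}
\Kv_\lambda(X_1,\dots,X_n;q,t,q^m;\bs)
&=(X_1\cdots X_n)^m K_{m^n-\lambda}(X_1,\dots,X_n;q,t;\bs),
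&&\lambda\subset m^n,
\end{align}
where $m^n-\lambda=(m-\lambda_n,\dots,m-\lambda_1)$. Continuing Mimachi's dual Cauchy identity \cite{mim} in $Q=q^m$ gives
\begin{align}
\label{mim}
\sum_{\ell(\lambda)\leq n}(-1)^{|\lambda|}
\Kv_\lambda(X;q,t,Q;\bs)\,\Kl_{\lambda'}(Y;t,q,Q;\bs)
=
\prod_{i=1}^{n}\prod_{y\in Y}(1-X_iy).
\end{align}
Finally, the automorphism $\widetilde\omega:p_k\mapsto(-1)^{k-1}(t/q)^{k/2}\frac{1-q^k}{1-t^k}\,p_k$ acts by
\begin{align}
\label{dual}
\widetilde\omega\,\Kl_\lambda(Y;q,t,T;\bt)
=
b_\lambda(q,t)^{-1}(t/q)^{|\lambda|/2}\,
\Kl_{\lambda'}(Y;t,q,1/T;-\sqrt{qt}/\bt).
\end{align}

In \eqref{mim} take $Q=1/T$, $\bs=-\sqrt{qt}/\bt$ and $X=-\sqrt{t/q}\,x$, and apply $\widetilde\omega^{-1}$ in $Y$. The right hand side becomes $\Pi(x;Y)$. Negating both $X$ and $\bs$ multiplies $K_\mu$ by $(-1)^{|\mu|}$, and so multiplies $\Kv_\lambda$ by $(-1)^{|\lambda|}$. Hence
\begin{align}
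\label{cauchy}
\Pi(x;Y)
=
\sum_{\ell(\lambda)\leq n}
b_\lambda(q,t)\,(q/t)^{|\lambda|/2}\,
\Kv_\lambda\big(\sqrt{t/q}\,x;q,t,1/T;\sqrt{qt}/\bt\big)\,
\Kl_\lambda(Y;q,t,T;\bt).
\end{align}

\begin{lem}
\label{lem:reg}
$\Kl_\lambda$ is regular at $q=0$, and \eqref{lift} holds at $q=0$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
Write a non-zero coefficient of $\Kl_\lambda$ in the power sum basis as $q^{k}A/B$, where $A,B$ are polynomials in the parameters not divisible by $q$. For large $N$, neither $A$ nor $B$ vanishes identically at $q=0$, $T=t^N$. For $N\geq|\lambda|$, \eqref{lift} and $(*)$ express the value of this coefficient at $T=t^N$ as a $\mathbb{Q}$-linear combination of coefficients of $K_\lambda$, which is regular at $q=0$. So $k\geq0$, and the two specializations commute for large $N$.
\end{proof}

\section{Refined Cauchy identity for arbitrary $q$}
\label{sec:q}

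\subsection{Operator formulation of the identity}

For $I\subset\{1,\dots,n\}$, let $c^Ix$ be obtained from $x$ by multiplying each $x_i$ with $i\in I$ by $c$. Put $V(x)=\prod_{i<j}(x_i-x_j)(1-x_ix_j)$, and define
\begin{align}
\label{D}
(D_uf)(x)
=
\frac{\sum_{I}(-u)^{|I|}\,V(t^Ix)\,f(q^Ix)}
{\prod_i(1-tx_i^2)\prod_{i<j}(x_i-x_j)(1-tx_ix_j)}.
\end{align}
If $f$ is symmetric then the numerator is antisymmetric. So $D_u$ acts on symmetric power series, and it does not lower degrees.

\begin{defn}
With $T=ut^{n-1}$, let
\begin{align*}
G(x)&=
\prod_{i=1}^{n}\frac{\prod_r(t_rx_i;q)_\infty}{(qtx_i^2;q)_\infty}
\prod_{i<j}\frac{(qx_ix_j;q)_\infty}{(qtx_ix_j;q)_\infty},
\\
\Psi_\lambda(x)&=
t^{-|\lambda|/2}\,G(x)\,
\Kv_\lambda\big(\sqrt{t}\,x;q,t,1/(qT);q\sqrt{t}/\bt\big).
\end{align*}
\end{defn}

\begin{thm}
\label{thm:q}
For every $n\geq1$ and every alphabet $Y$,
\begin{align}
\label{mainY}
\sum_{\ell(\lambda)\leq n}
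\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})\,
b_\lambda(q,t)\,\Psi_\lambda(x)\,
\Kl_\lambda(Y;q,t,ut^{n-1};\bt)
=
G(x)\,D_u\Pi(x;Y).
\end{align}
The right hand side is a product times the $n\times n$ determinant in \eqref{detY}. For $Y=(y_1^{\pm1},\dots,y_n^{\pm1})$, the identity is \eqref{main}.
\end{thm}

The proof consists of two lemmas, one for each side.

\subsection{Action on virtual Koornwinder polynomials}

\begin{lem}
\label{lem:shift}
Let $u=t^{1-n}/Q$ and $\ell(\lambda)\leq n$. Then
\begin{align}
\label{shift}
D_u\,\Kv_\lambda\big(\sqrt{t/q}\,x;q,t,Q;\bs\big)
=
q^{-|\lambda|/2}\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})\,
\Kv_\lambda\big(\sqrt{t}\,x;q,t,Q/q;q^{1/2}\bs\big).
\end{align}
\end{lem}

\begin{proof}
The coefficient of each monomial in $x$ is rational in $Q$, so it is enough to take $Q=q^m$ with $m>\lambda_1$. In \eqref{lower} put $\mu=m^n-\lambda$ and $X=\sqrt{t}\,x$, and multiply by $(X_1\cdots X_n)^{m-1}$. We have
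\begin{align*}
q^{-|\mu|/2}\prod_{i=1}^{n}(1-q^{\mu_i}t^{n-i})
=
\kappa\,q^{-|\lambda|/2}\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i}),
\qquad
\kappa=(-1)^nQ^{n/2}t^{\binom n2}.
\end{align*}
By \eqref{virt}, the right hand side of \eqref{lower} therefore becomes $\kappa$ times that of \eqref{shift}.

Let $f(x)=\Kv_\lambda(\sqrt{t/q}\,x;q,t,Q;\bs)$. Given $\sigma$, put $I=\{i:\sigma_i=1\}$ and $k=|I|$. By \eqref{virt} again, the term of $\sigma$ on the left becomes
\begin{align*}
Q^{n/2-k}\,\frac{(-1)^{n-k}}{\prod_i(1-tx_i^2)}\,
\prod_{i<j}\frac{1-tX_i^{\sigma_i}X_j^{\sigma_j}}{1-X_i^{\sigma_i}X_j^{\sigma_j}}\;f(q^Ix).
\end{align*}
The factor attached to a pair $\{i,j\}$ equals
\begin{align*}
\frac{1-t^2x_ix_j}{1-tx_ix_j}\quad(i,j\in I),
\qquad
\frac{tx_i-x_j}{x_i-x_j}\quad(i\in I,\ j\notin I),
\qquad
\frac{t(1-x_ix_j)}{1-tx_ix_j}\quad(i,j\notin I).
\end{align*}
The product over all pairs is thus $t^{\binom{n-k}2-\binom k2}\,V(t^Ix)/\prod_{i<j}(x_i-x_j)(1-tx_ix_j)$. Since $\binom{n-k}2-\binom k2=\binom n2-(n-1)k$, the sum over $\sigma$ is $\kappa D_uf$.
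\end{proof}

\subsection{Determinant evaluation of the right hand side}

\begin{lem}
\label{lem:det}
Let $\rho(z)=\prod_{y\in Y}(1-zy)/(1-tzy)$. Then
\begin{align}
\label{detY}
\frac{D_u\Pi(x;Y)}{\Pi(x;Y)}
=
\frac{\det_{1\leq i,j\leq n}\big[x_i^{n-j}(1+x_i^2)^{j-1}-u\,\rho(x_i)\,(tx_i)^{n-j}(1+t^2x_i^2)^{j-1}\big]}
{\prod_i(1-tx_i^2)\prod_{i<j}(x_i-x_j)(1-tx_ix_j)}.
\end{align}
For $Y=(y_1^{\pm1},\dots,y_n^{\pm1})$, the determinant in \eqref{detY} equals
\begin{align}
\label{dety}
\frac{\prod_{i,j=1}^{n}(1-x_iy_j^{\pm1})}{\prod_{i<j}(y_i-y_j)(1-\b{y}_i\b{y}_j)}
\det_{1\leq i,j\leq n}\big[\mathcal{M}_u(x_i,y_j)\big].
\end{align}
\end{lem}

\begin{proof}
We have $\Pi(q^Ix;Y)=\Pi(x;Y)\prod_{i\in I}\rho(x_i)$. The Vandermonde and Cauchy determinants in the variables $x_i+\b{x}_i$ and $y_j+\b{y}_j$ give
\begin{align*}
V(x)=\det\big[x_i^{n-j}(1+x_i^2)^{j-1}\big],
\qquad
\det\left[\frac{1}{(1-x_iy_j^{\pm1})}\right]
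=
\frac{V(x)\prod_{i<j}(y_i-y_j)(1-\b{y}_i\b{y}_j)}{\prod_{i,j}(1-x_iy_j^{\pm1})}.
\end{align*}
Expand the determinants in \eqref{detY} and \eqref{dety} by linearity in the rows, and apply these formulae at the point $t^Ix$. In both cases the result is $\sum_I(-u)^{|I|}V(t^Ix)\prod_{i\in I}\rho(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Apply $G(x)D_u$ to \eqref{cauchy} with $T=ut^{n-1}$, and use Lemma \ref{lem:shift} with $Q=1/T$ and $\bs=\sqrt{qt}/\bt$. This gives \eqref{mainY}. Substituting \eqref{detY} and \eqref{dety} gives \eqref{main}.
\end{proof}

\begin{rmk}
By $(*)$, the $\Psi_\lambda$ are the only functions of $x$ for which \eqref{main} holds. If we keep only the terms of \eqref{mainY} whose degrees in $x$ and $Y$ are equal, then $\Psi_\lambda$ and $\Kl_\lambda$ both reduce to Macdonald polynomials, and we recover the type $A$ refined Cauchy identity of \cite{kn,war,bwz}.
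\end{rmk}

\section{Refined Cauchy identity at $q=0$}
\label{sec:HL}

The definition of $\Psi_\lambda$ involves the parameter $1/(qT)$, so its value at $q=0$ cannot be read off. In this section we compute it by a separate argument. We write
\begin{align*}
\mathcal{R}_n(x;Y;u)=G(x)\,D_u\Pi(x;Y)\big|_{q=0},
\end{align*}
noting that $G(x)=\prod_ia(x_i)$ at $q=0$. By Lemma \ref{lem:det}, $\mathcal{R}_n(x;y^{\pm1};u)$ is the right hand side of \eqref{conj} when $y$ is an $n$-tuple.

\subsection{The weight of the zero parts}

\begin{defn}
\label{def:phi}
Let $\theta$ be a parameter and put $v=\theta e_4$. Define a linear functional $\mathcal{L}$ on polynomials in $\eta$ by its values on a basis:
\begin{align}
\label{L}
\mathcal{L}\left[\prod_{j=0}^{k-1}\left(1-\frac{\eta}{t^jt_0}+\frac{v}{t^{2j}t_0^2}\right)\right]
=
\prod_{j=0}^{k-1}
\frac{(1-\theta t^{-j}t_1t_2)(1-\theta t^{-j}t_1t_3)(1-\theta t^{-j}t_2t_3)}{1-\theta^2t^{-j}e_4},
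\qquad k\geq0.
\end{align}
Then set
\begin{align*}
\phi(x_1,\dots,x_m;\theta;\bt)=\mathcal{L}\left[\prod_{i=1}^{m}(1-\eta x_i+vx_i^2)\right].
\end{align*}
\end{defn}

Let $\bt^{(r)}$ denote $\bt$ with $t_r$ replaced by $tt_r$. The next lemma is proved in Appendix \ref{app:aw}.

\begin{lem}
\label{lem:phi}
The function $\phi$ has the following properties.
\begin{enumerate}[label=\bf\arabic*.]
\item It is a symmetric polynomial in $x_1,\dots,x_m$, of degree at most $2$ in each, with constant term $1$. It is unchanged when a variable equal to zero is appended.
\item It is symmetric in $t_0,\dots,t_3$. Its coefficients are polynomials over $\mathbb{Q}(t)$ in $\theta$, $\bt$ and the $(1-\theta^2t^{-j}e_4)^{-1}$, $0\leq j<m$.
\item Setting $x_1=1/t_0$ gives
\begin{align*}
\phi(1/t_0,x_2,\dots,x_m;\theta;\bt)
=
\frac{(1-\theta t_1t_2)(1-\theta t_1t_3)(1-\theta t_2t_3)}{1-\theta^2e_4}\,
\phi(x_2,\dots,x_m;\theta/t;\bt^{(0)}).
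\end{align*}
\item In one variable,
\begin{align*}
\phi(x_1;\theta;\bt)=1-\theta\,\frac{e_3-\theta e_1e_4}{1-\theta^2e_4}\,x_1+\theta e_4x_1^2.
\end{align*}
\item If $t_3=0$, then $\phi=\prod_i(1-\theta t_0t_1t_2x_i)$.
\end{enumerate}
\end{lem}

The function $\Psi^0_\lambda$ in \eqref{psi0} is symmetric, with at most simple poles at $x_i=x_j$, so it is a polynomial. By \cite[III (2.2)]{mac}, replacing $\phi$ by $1$ in \eqref{psi0} gives $P_\lambda(x;t)$. This is therefore the lowest term of $\Psi^0_\lambda$.

\begin{thm}
\label{thm:HL}
For every $n\geq1$ and every alphabet $Y$,
\begin{align}
\label{HL}
\sum_{\ell(\lambda)\leq n}
(u;t)_{m_0(\lambda)}\,b_\lambda(t)\,\Psi^0_\lambda(x)\,
\Kl_\lambda(Y;0,t,ut^{n-1};\bt)
=
\mathcal{R}_n(x;Y;u).
\end{align}
Moreover $\Psi_\lambda$ is regular at $q=0$, where it equals $\Psi^0_\lambda$.
\end{thm}

The proof occupies the rest of the section. Until Subsection \ref{ssec:cont} we fix $q=0$ and $0<t<1$, take the $t_r\in(-1,1)$ non-zero with no ratio $t_r/t_s$ $(r\neq s)$ an integer power of $t$, and take the $x_i$ distinct, non-zero and inside the unit disc. The identities that we obtain are rational in the parameters, degree by degree in $x$, so these restrictions can then be dropped.

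\subsection{Properties of $Z_N$}

Since $\mathcal{M}_t(x,y)=(1-t)(1-tx^2)/\big((1-xy^{\pm1})(1-txy^{\pm1})\big)$, for $N$-tuples $x,y$ we have
\begin{align*}
\mathcal{R}_N(x;y^{\pm1};t)=\prod_{i=1}^{N}a(x_i)\,Z_N(x;y)=:\widetilde{Z}_N(x;y).
\end{align*}
Setting $x_n=0$ in \eqref{D} gives
\begin{align}
\label{stable}
\mathcal{R}_n(x_1,\dots,x_{n-1},0;Y;u)=(1-u)\,\mathcal{R}_{n-1}(x_1,\dots,x_{n-1};Y;tu).
\end{align}
The density factorizes as
\begin{align}
\label{c}
\Delta_N(y)=\prod_{i=1}^{N}\frac{1}{c_i(y)c_i(\b{y})},
\qquad
c_i(y)=\frac{a(\b{y}_i)}{1-\b{y}_i^2}\prod_{j>i}\frac{(1-t\b{y}_iy_j^{\pm1})}{(1-\b{y}_iy_j^{\pm1})}.
\end{align}
Note that $1/c_i(y)$ does not involve $y_1,\dots,y_{i-1}$. When the later variables lie on the unit circle, it is holomorphic in $|y_i|\geq1$ and tends to $1$ as $y_i\to\infty$. Below, a prime on a tuple means that its first entry is deleted.

\begin{lem}
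\label{lem:Z}
The function $Z_N$ has the following properties.
\begin{enumerate}[label=\bf\arabic*.]
\item It is symmetric in $x$ and $W_N$-invariant in $y$, and $\prod_{i,j}(1-x_iy_j^{\pm1})Z_N$ is a polynomial in $x$ and a Laurent polynomial in $y$.
\item It tends to zero as $x_1\to\infty$, and also as $y_1\to\infty$.
\item It satisfies the recursion
\begin{align*}
(1-x_1y_1)\,Z_N(x;y)\Big|_{x_1=\b{y}_1}
=
(1-t)\,\frac{c_1(y)}{a(x_1)}\prod_{j>1}\frac{x_1-tx_j}{x_1-x_j}\;Z_{N-1}(x';y').
\end{align*}
\item $Z_N(0,\dots,0;y)=(t;t)_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three are the usual properties of Tsuchiya's determinant. The matrix in \eqref{wz} depends on $y_j$ only through $y_j+\b{y}_j$, and $(y_i-y_j)(1-\b{y}_i\b{y}_j)=y_i+\b{y}_i-y_j-\b{y}_j$. Rows $i$ and $j$ are proportional when $x_i=x_j$ or $tx_ix_j=1$. This gives {\bf 1}. Counting degrees gives $Z_N=O(x_1^{-2})$ and $Z_N=O(y_1^{-1})$, which is {\bf 2}.

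For {\bf 3}, only the $(1,1)$ entry has a pole at $x_1y_1=1$, and it contributes $1/\big((1-x_1^2)(1-tx_1^2)\big)$. At $y_1=\b{x}_1$, the part of the prefactor which involves $x_1$ or $y_1$ is
\begin{align*}
(1-t)(1-tx_1^2)\prod_{j>1}
\frac{(1-tx_1y_j^{\pm1})(1-tx_j\b{x}_1)(1-tx_jx_1)}
{(x_1-x_j)(1-tx_1x_j)\,\b{x}_1(1-x_1y_j^{\pm1})}.
\end{align*}
The product of these two expressions is the stated factor. Property {\bf 4} follows by iterating \eqref{stable}.
\end{proof}

\subsection{Extraction of Koornwinder coefficients}

Let $\ell=\ell(\lambda)\leq N$ and $m=N-\ell$. Define
\begin{align*}
L_\lambda(f)
=
\frac{1}{\int\Delta_m}
\int f(y)\prod_{i=1}^{\ell}\frac{\b{y}_i^{\lambda_i}}{c_i(y)}\;\Delta_m(y_{\ell+1},\dots,y_N).
\end{align*}
The next lemma is a dual form of the explicit formula for $K_\lambda$ at $q=0$ \cite{ven,vde}. We include a short proof.

\begin{lem}
\label{lem:coef}
$L_\lambda(K_\mu)=\delta_{\lambda\mu}$ for all $\lambda,\mu$ of length at most $N$.
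\end{lem}

\begin{proof}
Put $F_\lambda=\sum_{w\in W_N}w\big(\prod_{i\leq\ell}y_i^{\lambda_i}c_i(y)\big)$. Its product with the Weyl denominator of type $C_N$ is an alternating Laurent polynomial, so $F_\lambda$ is an invariant Laurent polynomial. By \eqref{c}, there is a constant $C>0$ such that $\langle f,F_\lambda\rangle=C\,L_\lambda(f)$ for all invariant $f$.

Multiply $y_1,\dots,y_k$ by $s$, with $y$ generic, and let $s\to\infty$. The factors of the form $(1-t\xi)/(1-\xi)$ stay bounded. The function $z^{\lambda_i}a(\b{z})/(1-\b{z}^2)$ is $O(s^{\lambda_i})$ when $z$ has order $s$, and is $O(s^{2-\lambda_i})$ when $z$ has order $1/s$. Since $2-\lambda_i\leq\lambda_i$ for $i\leq\ell$, we obtain $F_\lambda=O(s^{\lambda_1+\dots+\lambda_k})$. Thus $F_\lambda\in\mathrm{span}\{M_\mu:\mu\leq\lambda\}$.

Now let $y^\nu$ be a monomial of $M_\mu$, where $\mu\leq\lambda$. Then $\nu_1+\dots+\nu_k\leq\lambda_1+\dots+\lambda_k$ for all $k$. Compute $L_\lambda(y^\nu)$ by integrating over $y_1,\dots,y_\ell$ in turn. The first integral is $0$ if $\nu_1<\lambda_1$ and $1$ if $\nu_1=\lambda_1$. In the second case $\nu_2\leq\lambda_2$, and the argument repeats. So the result vanishes unless $\nu_i=\lambda_i$ for all $i\leq\ell$, and then $|\mu|\leq|\lambda|$ forces $\nu=\lambda$. Hence $L_\lambda(M_\mu)=\delta_{\lambda\mu}$ for $\mu\leq\lambda$.

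It follows that $L_\lambda(K_\lambda)=1$, and that $F_\lambda$ is a multiple of $K_\lambda$. Orthogonality now gives $L_\lambda(K_\mu)=0$ for $\mu\neq\lambda$.
\end{proof}

\begin{lem}
\label{lem:res}
For an $m$-tuple $x$, let $A_m(x)=\int\widetilde{Z}_m(x;y)\Delta_m(y)\big/\int\Delta_m$. Then
\begin{align*}
L_\lambda(\widetilde{Z}_N)
=
b_\lambda(t)\sum_{|I|=\ell}P_\lambda(x_I;t)\,A_{N-\ell}(x_{I^c})\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\end{align*}
\end{lem}

\begin{proof}
If $\ell=0$ there is nothing to prove. Otherwise, evaluate the integral over $y_1$ by residues outside the unit circle. By Lemma \ref{lem:Z}, the only poles there are $y_1=\b{x}_i$, there is no residue at infinity, and
\begin{align*}
\oint\frac{dy_1}{2\pi\mathrm{i}\,y_1}\,\frac{\b{y}_1^{\lambda_1}}{c_1(y)}\,\widetilde{Z}_N(x;y)
=
(1-t)\sum_{i=1}^{N}x_i^{\lambda_1}\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j}\;
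\widetilde{Z}_{N-1}(x\setminus x_i;y').
\end{align*}
Repeat this for $y_2,\dots,y_\ell$, and group the terms by the set $I$ of indices of the $x$ variables removed. The sum over the orderings of $I$ is
\begin{align*}
(1-t)^\ell\sum_{w\in S_\ell}w\left(z_1^{\lambda_1}\cdots z_\ell^{\lambda_\ell}\prod_{i<j}\frac{z_i-tz_j}{z_i-z_j}\right)
=b_\lambda(t)P_\lambda(z;t),
\qquad z=x_I,
\end{align*}
by \cite[III (2.1)]{mac}. The integral over the remaining variables is $A_{N-\ell}(x_{I^c})$.
\end{proof}

\subsection{Koornwinder average of $Z_m$}

At $x=0$, the argument below evaluates the Koornwinder integral at $q=0$. A similar residue recursion was used for that purpose in \cite{ven}.

\begin{lem}
\label{lem:avg}
$A_m(x)=(t;t)_m\,\phi(x;t^{m-1};\bt)$.
\end{lem}

\begin{proof}
Put
\begin{align*}
J_m(x;\bt)=\frac{1}{2^mm!\,(1-t)^m}\int\widetilde{Z}_m(x;y)\Delta_m(y),
\qquad
g_m(\bt)=\frac{(t^{m-1}e_4;t)_m}{\prod_{r<s}(t_rt_s;t)_m}.
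\end{align*}
We show by induction that
\begin{align}
\label{J}
J_m(x;\bt)=g_m(\bt)\,\phi(x;t^{m-1};\bt).
\end{align}
For $m=0$ both sides equal $1$. Let $m\geq1$. By Lemma \ref{lem:Z}, the partial fraction expansion of $Z_m$ in $x_1$ has $2m$ terms, which are the images under $W_m$ of
\begin{align*}
\frac{1-t}{1-x_1y_1}\,\frac{c_1(y)}{a(\b{y}_1)}\prod_{j>1}\frac{1-tx_jy_1}{1-x_jy_1}\;Z_{m-1}(x';y').
\end{align*}
After multiplication by $\Delta_m$, all these terms are continuous on the torus and have the same integral. By \eqref{c}, the displayed term times $\Delta_m(y)$ is $(1-t)Z_{m-1}(x';y')\Delta_{m-1}(y')$ times
\begin{align*}
\frac{1-y_1^2}{(1-x_1y_1)\,a(y_1)\,a(\b{y}_1)}
\prod_{j>1}\frac{(1-y_1y_j^{\pm1})}{(1-ty_1y_j^{\pm1})}\,\frac{1-tx_jy_1}{1-x_jy_1}.
\end{align*}
This function vanishes at $y_1=0$, and its only poles in the unit disc are $y_1=t_r$. Its integral over $y_1$ is therefore
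\begin{align*}
\sum_{r=0}^{3}\frac{1}{(1-t_rx_1)\prod_{s\neq r}(1-t_s/t_r)(1-t_rt_s)}
\prod_{j>1}\frac{(1-t_ry_j^{\pm1})}{(1-tt_ry_j^{\pm1})}\,\frac{1-tt_rx_j}{1-t_rx_j}.
\end{align*}
The last product changes $\bt$ into $\bt^{(r)}$, both in $\Delta_{m-1}(y')$ and in $\prod_{j>1}a(x_j)$. Hence
\begin{align*}
J_m(x;\bt)
=
\sum_{r=0}^{3}\left(\prod_{s\neq r}\frac{1-t_sx_1}{1-t_s/t_r}\right)
\frac{J_{m-1}(x';\bt^{(r)})}{\prod_{s\neq r}(1-t_rt_s)}.
\end{align*}
This is the Lagrange interpolation formula in $x_1$ with the four nodes $1/t_r$. Both sides of \eqref{J} thus have degree at most $3$ in $x_1$, and it suffices to compare them at the nodes. By symmetry in $\bt$ we may take $x_1=1/t_0$. There, the equality follows from the induction hypothesis, property {\bf 3} of Lemma \ref{lem:phi} with $\theta=t^{m-1}$, and
\begin{align*}
\frac{g_{m-1}(\bt^{(0)})}{g_m(\bt)\prod_{s=1}^{3}(1-t_0t_s)}
=
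\frac{(1-t^{m-1}t_1t_2)(1-t^{m-1}t_1t_3)(1-t^{m-1}t_2t_3)}{1-t^{2m-2}e_4}.
\end{align*}
This proves \eqref{J}, which extends to $x=0$ by continuity. By property {\bf 4} of Lemma \ref{lem:Z} we have $A_m(x)=(t;t)_mJ_m(x;\bt)/J_m(0;\bt)$, and the lemma follows.
\end{proof}

\subsection{Continuation in the rank}
\label{ssec:cont}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
The Taylor coefficients of $\widetilde{Z}_N$ in $x$ are invariant Laurent polynomials in $y$, and the series converges uniformly for $y$ on the torus. Lemmas \ref{lem:coef}, \ref{lem:res} and \ref{lem:avg} therefore give
\begin{align}
\label{rankN}
\mathcal{R}_N(x;y^{\pm1};t)
=
\sum_{\ell=0}^{N}\ \sum_{\ell(\lambda)=\ell}
(t;t)_{N-\ell}\,b_\lambda(t)\,K_\lambda(y;0,t;\bt)
\sum_{|I|=\ell}P_\lambda(x_I;t)\,\phi(x_{I^c};t^{N-\ell-1};\bt)
\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\end{align}

Let $N\geq n$ and $u=t^{N-n+1}$, and set $x_N,x_{N-1},\dots,x_{n+1}$ to zero in turn. By \eqref{stable}, the left hand side becomes $(t;t)_{N-n}\mathcal{R}_n(x;y^{\pm1};u)$. On the right, $P_\lambda(x_I;t)$ is divisible by $\prod_{i\in I}x_i$, so only subsets $I\subset\{1,\dots,n\}$ survive. The zero variables disappear from $\phi$ and from the last product. Also
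\begin{align*}
(t;t)_{N-\ell}=(t;t)_{N-n}\,(u;t)_{n-\ell},
\qquad
t^{N-\ell-1}=ut^{n-\ell-2},
\qquad
t^N=ut^{n-1}.
\end{align*}

Fix a degree $d$ in $x$. The degree $d$ parts of the two sides of \eqref{HL} are symmetric functions of degree at most $d$ in $Y$, with coefficients rational in $u$. By Lemma \ref{lem:reg} and the computation above, they agree at $u=t^{N-n+1}$ and $Y=(y_1^{\pm1},\dots,y_N^{\pm1})$ for all large $N$. By $(*)$ they agree as symmetric functions at these infinitely many values of $u$, and hence for all $u$. This proves \eqref{HL}.

Finally, the $\Kl_\lambda$ are regular at $q=0$, and their top terms $P_\lambda(Y;q,t)$ remain a basis there. The right hand side of \eqref{mainY} is also regular at $q=0$, so its coefficients in the basis $\Kl_\lambda$ are regular. The weight $\prod_i(1-uq^{\lambda_i}t^{n-i})\,b_\lambda(q,t)$ takes the non-zero value $(u;t)_{m_0(\lambda)}b_\lambda(t)$ at $q=0$. Comparing \eqref{mainY} with \eqref{HL} gives the last assertion.
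\end{proof}

\begin{rmk}
\label{rmk:den}
Take $n=\ell(\mu)$ and $u=Tt^{1-n}$ in \eqref{HL}, and extract the coefficient of $P_\mu(x;t)$. This expresses $b_\mu(t)\Kl_\mu$ in terms of $\mathcal{R}_n$ and the $\Kl_\lambda$ with $|\lambda|<|\mu|$. By induction and property {\bf 2} of Lemma \ref{lem:phi}, the coefficients of $\Kl_\mu(Y;0,t,T;\bt)$ are polynomials over $\mathbb{Q}(t)$ in $T$, $\bt$ and finitely many $(1-t^kT^2e_4)^{-1}$. So \eqref{HL} may be specialized wherever these denominators are non-zero. Comparing its $u=t$ case with \eqref{rankN} also shows that \eqref{lift} holds at $q=0$ for every $N$.
\end{rmk}

\section{The conjecture of Betea, Wheeler and Zinn-Justin}
\label{sec:conj}

\subsection{Range of validity}

\begin{thm}
\label{thm:conj}
Let $n\geq1$, let $t$ and $u$ be indeterminates, and let $t_0,t_1,t_2,t_3\in\mathbb{C}$. Then \eqref{conj} holds if and only if at least two of $t_0,t_1,t_2,t_3$ are zero. For all values of the $t_r$, it holds with $P_\lambda(x;t)$ replaced by $\Psi^0_\lambda(x)$.
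\end{thm}

\begin{proof}
By Remark \ref{rmk:den}, both sides are defined and \eqref{HL} may be specialized. This gives the last assertion. It also shows that the right hand side of \eqref{conj} minus its left hand side equals
\begin{align*}
\sum_{\ell(\lambda)\leq n}(u;t)_{m_0(\lambda)}\,b_\lambda(t)
\big(\Psi^0_\lambda(x)-P_\lambda(x;t)\big)\,
\Kl_\lambda(y^{\pm1};0,t,ut^{n-1};\bt).
\end{align*}
By $(*)$, this vanishes if and only if $\Psi^0_\lambda=P_\lambda$ for every $\lambda$.

If two of the $t_r$ are zero, then $\phi=1$ by properties {\bf 2} and {\bf 5} of Lemma \ref{lem:phi}, so $\Psi^0_\lambda=P_\lambda$. Conversely, the equality for the empty partition says that $\phi(x_1,\dots,x_n;ut^{n-2};\bt)=1$. Set $x_2=\dots=x_n=0$ and use property {\bf 4}. The coefficient of $x_1^2$ gives $e_4=0$, and the coefficient of $x_1$ then gives $e_3=0$. So $a(z)$ has degree at most $2$, which means that at least two of the $t_r$ vanish.
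\end{proof}

\begin{rmk}
The failure can be checked by hand at $n=1$, $u=t$. The coefficient of $x_1$ on the right of \eqref{conj} is $(1-t)(y_1+\b{y}_1-e_1)$. On the left it is $(1-t)$ times the first monic Askey--Wilson polynomial,
\begin{align*}
y_1+\b{y}_1-\frac{e_1-e_3}{1-e_4}.
\end{align*}
When $t_3=0$, the two coefficients differ by $(1-t)t_0t_1t_2$. At $u=0$, on the other hand, we have $\theta=0$ and $\phi=1$, so \eqref{conj} holds for all $\bt$. This is the known Cauchy identity for lifted Koornwinder polynomials at $T=0$ \cite{rai,bwz}.
\end{rmk}

\subsection{Specialization to the doubly reflecting sum}

The second Cauchy identity of type $BC$ in \cite{wz} concerns a sum of products of two $BC_n$ Hall--Littlewood polynomials, which is identified there with a partition function having two U-turn boundaries. Theorem \ref{thm:conj} evaluates this sum, with five further parameters, in terms of $2^n$ determinants. Put
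\begin{align*}
\Omega(x)=\prod_{i=1}^{n}\frac{(1-\gamma\b{x}_i)(1-\delta\b{x}_i)}{1-\b{x}_i^2}
\prod_{i<j}\frac{1-t\b{x}_i\b{x}_j}{1-\b{x}_i\b{x}_j},
\qquad
x^\epsilon=(x_1^{\epsilon_1},\dots,x_n^{\epsilon_n}).
\end{align*}

\begin{cor}
Let $\bt=(t_0,t_1,0,0)$. As formal power series in $z$,
\begin{multline*}
\sum_{\ell(\lambda)\leq n}z^{|\lambda|}\,
(u;t)_{m_0(\lambda)}(\gamma\delta;t)_{m_0(\lambda)}\,b_\lambda(t)\,
K_\lambda(x;0,t;\gamma,\delta,0,0)\,
\Kl_\lambda(y^{\pm1};0,t,ut^{n-1};\bt)
\\
=
\sum_{\epsilon\in\{\pm1\}^n}\Omega(x^\epsilon)\,\mathcal{R}_n(zx^\epsilon;y^{\pm1};u).
\end{multline*}
\end{cor}

\begin{proof}
Venkateswaran's formula \cite{ven}, with the sum over $S_n$ carried out first, reads
\begin{align*}
(\gamma\delta;t)_{m_0(\lambda)}\,K_\lambda(x;0,t;\gamma,\delta,0,0)
=\sum_{\epsilon\in\{\pm1\}^n}\Omega(x^\epsilon)P_\lambda(x^\epsilon;t).
\end{align*}
Replace $x$ by $zx^\epsilon$ in \eqref{conj}, multiply by $\Omega(x^\epsilon)$, and sum over $\epsilon$.
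\end{proof}

The sum of \cite{wz} is the case $u=t$, $\gamma=\delta=t_0=t_1=0$. We have not reduced the right hand side to a single determinant. Our proofs also give no lattice model for the lifted polynomials, so that question from \cite{wz} remains open.

\appendix

\section{The Askey--Wilson functional}
\label{app:aw}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
Let $\pi_k(\eta)$ be the product on the left of \eqref{L}. Property {\bf 1} is immediate from the definition.

For {\bf 2}, take $0<t<1$, $t_r>0$ and $\theta$ large and positive, so that the numbers $\alpha_r=t_r/\sqrt{v}$ lie in $(0,1)$. The Askey--Wilson integral \cite{aw} is
\begin{align*}
\frac{(t;t)_\infty}{2}\oint\frac{dz}{2\pi\mathrm{i}\,z}\,
\frac{(z^{\pm2};t)_\infty}{\prod_r(\alpha_rz^{\pm1};t)_\infty}
=
\frac{(\alpha_0\alpha_1\alpha_2\alpha_3;t)_\infty}{\prod_{r<s}(\alpha_r\alpha_s;t)_\infty}.
\end{align*}
Let $\mathbb{E}$ be the average against this density. Replacing $\alpha_0$ by $t^k\alpha_0$ shows that
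\begin{align}
\label{awmom}
\mathbb{E}\big[(\alpha_0z^{\pm1};t)_k\big]
=
\frac{(\alpha_0\alpha_1;t)_k(\alpha_0\alpha_2;t)_k(\alpha_0\alpha_3;t)_k}{(\alpha_0\alpha_1\alpha_2\alpha_3;t)_k}.
\end{align}
Put $\eta=\sqrt{v}\,(z+\b{z})$. Then
\begin{align*}
(1-t^j\alpha_0z^{\pm1})
&=
t^{2j}\alpha_0^2\left(1-\frac{\eta}{t^jt_0}+\frac{v}{t^{2j}t_0^2}\right),
\\
\frac{\prod_{s=1}^{3}(1-t^j\alpha_0\alpha_s)}{1-t^j\alpha_0\alpha_1\alpha_2\alpha_3}
&=
t^{2j}\alpha_0^2\,
\frac{(1-\theta t^{-j}t_1t_2)(1-\theta t^{-j}t_1t_3)(1-\theta t^{-j}t_2t_3)}{1-\theta^2t^{-j}e_4}.
\end{align*}
So \eqref{awmom} says that $\mathbb{E}=\mathcal{L}$. Since $\mathbb{E}$ is symmetric in $\bt$, so is $\mathcal{L}$, and by rationality this holds for all values of the parameters. Next, $\prod_{j<k}(-t^jt_0)\cdot\pi_k$ is monic in $\eta$, with roots $t^jt_0+t^{-j}\theta t_1t_2t_3$. Hence $\eta^k$ is a combination of $\pi_0,\dots,\pi_k$ with coefficients polynomial in $\theta$ and $\bt$. This gives the statement about denominators.

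For {\bf 3}, the substitution $(\theta,\bt)\mapsto(\theta/t,\bt^{(0)})$ fixes $v$. Write $\pi'_k$ and $\mathcal{L}'$ for the images of $\pi_k$ and $\mathcal{L}$ under it. Then $\pi_{k+1}=\pi_1\pi'_k$, and \eqref{L} gives $\mathcal{L}[\pi_{k+1}]=\mathcal{L}[\pi_1]\,\mathcal{L}'[\pi'_k]$. Thus $\mathcal{L}[\pi_1f]=\mathcal{L}[\pi_1]\,\mathcal{L}'[f]$ for every polynomial $f$. Now take $f=\prod_{i>1}(1-\eta x_i+vx_i^2)$.

The case $k=1$ of \eqref{L} gives $\mathcal{L}[\eta]=\theta(e_3-\theta e_1e_4)/(1-\theta^2e_4)$, which is {\bf 4}. Finally, if $t_3=0$ then $v=0$ and $\mathcal{L}[\pi_k]=\pi_k(\theta t_0t_1t_2)$ for all $k$. So $\mathcal{L}$ is evaluation at $\eta=\theta t_0t_1t_2$, which is {\bf 5}.
\end{proof}

\end{document}
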